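\documentclass[10pt, leqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of a theorem on Wilf's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilf conjectured that the alternating sum $f(n)=\sum_{j}(-1)^jS(n,j)$ of Stirling numbers of the second kind vanishes only at $n=2$. De Wannemacker, Laffey, and Osburn showed, by a long machine computation, that every zero is congruent to $2$ or $2944838$ modulo $3145728$. We give a short, self-contained proof, which also shows that there is at most one zero beyond $n=2$. The key fact is that $m\mapsto f(12m+2)/(16m)$ preserves $2$-adic distances. The exceptional class is then located by a single sum of ten terms.
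\end{abstract}

\maketitle

\section{Introduction}

Write $(x)_0:=1$ and $(x)_j:=x(x-1)\dotsm(x-j+1)$ for $j\geq1$. The coefficients in the expansion $x^n=\sum_{j=0}^{n}S(n,j)(x)_j$ are the Stirling numbers of the second kind, and their alternating sums
\[
f(n):=\sum_{j=0}^{n}(-1)^jS(n,j)
\]
are the complementary Bell numbers. For $n=0,1,\dotsc,11$ they are
\begin{equation}\label{first}
1,\ -1,\ 0,\ 1,\ 1,\ -2,\ -9,\ -9,\ 50,\ 267,\ 413,\ -2180,
\end{equation}
and three later values that we shall use are
\begin{equation}\label{later}
f(14)=110176,\quad f(23)=5592543175252,\quad f(26)=-2848115497132448.
\end{equation}
All of these are listed in entry A000587 of \cite{oeis}. The sequence goes back to Ramanujan (see page 53 of \cite{berndt}).

Wilf's conjecture asserts that $n=2$ is the only zero of $f$. Yang \cite{yang} bounded the number of zeros up to $x$ by $O(x^{2/3})$, and Murty and Sumner \cite{ms} showed that every zero is congruent to $2$ modulo $3$. De Wannemacker, Laffey, and Osburn \cite{dlo} narrowed this considerably.

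\begin{thm}\label{dlo}
Every $n\geq0$ with $f(n)=0$ is congruent to $2$ or to $2944838$ modulo $3145728$.
\end{thm}

They find a period of $f$ modulo $2^{22}$ and then search for zeros by computer, updating an array of $2^{22}$ residues at each of millions of steps. Alexander \cite{alex}, An \cite{an}, and Amdeberhan, De Angelis, and Moll \cite{adm} later proved that $f$ has at most one zero $n>2$. An uses weighted Motzkin paths and an induction whose first case is taken from \cite{dlo}. The proof in \cite{adm}, streamlined by De Angelis and Marcello \cite{dm}, analyzes the powers of an infinite matrix. In \cite{an} and \cite{dm} the residue $2944838$ remains a separate computation. It is tabulated without details in \cite{an}, and in \cite{dm} it is found one binary digit at a time, on a high performance computer, from values of $f$ at indices that eventually exceed a million.

Our aim is to obtain both results from one short argument.

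\begin{thm}\label{main}
There is at most one $n>2$ with $f(n)=0$. Such an $n$ must satisfy $n\equiv2944838\bmod3145728$.
\end{thm}

Since $f(0)$ and $f(1)$ are nonzero, Theorem \ref{main} contains Theorem \ref{dlo}. The proof uses no matrices, paths, generating functions or $p$-adic limits, and it assumes no earlier result on $f$. Apart from (\ref{first}) and (\ref{later}), its only numerical input is a table of ten rows, involving $f(n)$ for $n\leq122$.

Several of the ingredients are known. The linear functional used below is the analogue of Rota's for the Bell numbers \cite{rota}. Lemma \ref{carlitz} is the analogue of a congruence of Carlitz \cite{car}, and its proof is modeled on Gessel's umbral treatment in Section 10 of \cite{gessel}. Part (i) of Proposition \ref{cong} is due to An \cite{an}. Campbell \cite{camp} deduced part (ii) from a lemma of An, and combined it with the expansion (\ref{newton}) and Strassmann's theorem to show that $f$ takes each value finitely often. We have not been able to consult \cite{alex}; as we recall, it is also umbral and $2$-adic, so it may overlap with our proof of uniqueness. What we add is the direct route through Proposition \ref{iso}, and the reduction of the large computation to the ten terms of Lemma \ref{ten}.

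Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we read off the zeros of $f$ modulo smaller powers of $2$. The Appendix explains how to reproduce the table.

\section{Proof of Theorem \ref{main}}

The proof has two steps. We first show that the differences of $f$ with step $12$ are divisible by high powers of $2$. We then use this to study $f(12m+2)$ as a function of $m$. Throughout, $v$ is the $2$-adic valuation on $\mathbb{Q}$, with $v(0)=\infty$.

Let $L\colon\mathbb{Z}[x]\to\mathbb{Z}$ be the linear map given on the basis $(x)_j$ by $L((x)_j)=(-1)^j$. Thus $L(x^n)=f(n)$. For every $P\in\mathbb{Z}[x]$ we have
\begin{equation}\label{shift}
L(xP(x))=-L(P(x+1)),
\end{equation}
because both sides equal $(-1)^{j+1}$ when $P=(x-1)_j$, and these polynomials also form a basis. The case $P=x^n$ is the recurrence
\begin{equation}\label{rec}
f(n+1)=-\sum_{j=0}^{n}\binom{n}{j}f(j).
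\end{equation}
Two applications of (\ref{shift}) give $L(x(x-1)P(x))=L(P(x+2))$. So, with $u:=x^2-x+1$,
\begin{equation}\label{ushift}
L(uP)=L\bigl(P(x)+P(x+2)\bigr).
\end{equation}

\begin{lem}\label{carlitz}
For all $k\geq0$ and $P\in\mathbb{Z}[x]$, we have $v(L(u^kP))\geq k/2$.
\end{lem}

\begin{proof}
The case $k=0$ is clear. Suppose that the claim holds for all exponents up to $k$. Since $u(x+2)=u(x)+2(2x+1)$, applying (\ref{ushift}) to $u^kP$ gives
\[
L(u^{k+1}P)=L\Bigl(u^k\bigl(P(x)+P(x+2)\bigr)\Bigr)+\sum_{i=1}^{k}2^i\binom{k}{i}L\Bigl(u^{k-i}(2x+1)^iP(x+2)\Bigr).
\]
As $P(x)+P(x+2)\in2\mathbb{Z}[x]$, the first term has valuation at least $1+k/2$. The $i$th term of the sum has valuation at least $i+(k-i)/2\geq(k+1)/2$.
\end{proof}

For $k\geq0$, put
\begin{equation}\label{ak}
a_k:=L\bigl(x^2(x^{12}-1)^k\bigr)=\sum_{j=0}^{k}(-1)^{k-j}\binom{k}{j}f(12j+2).
\end{equation}

\begin{pro}\label{cong}
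Let $n,k\geq0$ and $h\geq1$. Then
\begin{enumerate}
\item[(i)] $f(n+3\cdot2^h)\equiv f(n)\bmod2^h$;
\item[(ii)] $4^k$ divides $a_k$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $I$ be the ideal $(2,u^2)$ of $\mathbb{Z}[x]$. An element of $I^r$ is a sum of terms $2^{r-j}u^{2j}P$, so $L(I^r)\subseteq2^r\mathbb{Z}$ by Lemma \ref{carlitz}. Modulo $2$, each polynomial $x^{6i}\pm1$ with $i\geq1$ is a multiple of $(x^3+1)^2=(x+1)^2u^2$, and hence it lies in $I$. Therefore
\[
x^{3\cdot2^h}-1=(x^6-1)\prod_{i=1}^{h-1}(x^{3\cdot2^i}+1)\in I^h,\qquad
(x^{12}-1)^k=(x^6-1)^k(x^6+1)^k\in I^{2k}.
\]
Multiply these by $x^n$ and $x^2$ respectively, and apply $L$.
\end{proof}

We turn to the second step. Apply $L$ to the binomial expansion of $x^2\bigl(1+(x^{12}-1)\bigr)^m$. Since $a_0=f(2)=0$, the result is
\begin{equation}\label{newton}
f(12m+2)=\sum_{k\geq1}a_k\binom{m}{k}.
\end{equation}
We remove the zero at $m=0$ by setting
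\[
g(m):=\frac{f(12m+2)}{16m}\qquad(m\geq1).
\]

\begin{pro}\label{iso}
For all positive integers $m$ and $m'$,
\[
v\bigl(g(m)-g(m')\bigr)=v(m-m').
\]
\end{pro}

\begin{proof}
Put $c_k:=a_k/(16\cdot k!)$. By (\ref{newton}), $g(m)=\sum_{k\geq1}c_k\,(m-1)_{k-1}$, where the terms with $k>m$ vanish. So for $m\neq m'$,
\begin{equation}\label{quot}
\frac{g(m)-g(m')}{m-m'}=c_2+\sum_{k\geq3}c_k\,\frac{(m-1)_{k-1}-(m'-1)_{k-1}}{m-m'}.
\end{equation}
This sum is finite, and each fraction in it is an integer because $(x-1)_{k-1}\in\mathbb{Z}[x]$. By (\ref{later}),
\[
c_2=\frac{f(26)-2f(14)}{32}=-89003609292275
\]
is odd. For $k\geq3$, Proposition \ref{cong} (ii) gives $v(c_k)\geq2k-4-v(k!)\geq1$, since $v(3!)=1$ and $v(k!)\leq k-1$ for $k\geq4$. Hence the right side of (\ref{quot}) has valuation $0$.
\end{proof}

To locate a possible zero of $g$, it is now enough to know one point at which $g$ is $2$-adically small. Let $M:=245403$, so that $12M+2=2944838$.

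\begin{lem}\label{ten}
We have $v(g(M))\geq18$.
\end{lem}

\begin{proof}
As $M$ is odd, we must show that $2^{22}$ divides $f(12M+2)$. By Proposition \ref{cong} (ii), the terms of (\ref{newton}) with $k\geq11$ vanish modulo $2^{22}$, and in the other terms $\binom{M}{k}$ matters only modulo $4^{11-k}$. In the table below, the second column comes from the recurrence (\ref{rec}), and the third comes from the second by (\ref{ak}).

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|r|r|r|r|}
\hline
$k$ & $f(12k+2)$ & $a_k$ & $\binom{M}{k}$ & $a_k\binom{M}{k}$\\
 & mod $2^{22}$ & mod $2^{22}$ & mod $4^{11-k}$ & mod $2^{22}$\\
\hline
1 & 110176 & 110176 & 245403 & 1037344\\
2 & 237152 & 16800 & 22943 & 3760736\\
3 & 2875264 & 2494336 & 12461 & 2128256\\
4 & 4110656 & 1980416 & 4910 & 1445888\\
5 & 469792 & 2654208 & 1850 & 2949120\\
6 & 1313952 & 1351680 & 682 & 3293184\\
7 & 85312 & 3637248 & 254 & 1114112\\
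8 & 3462272 & 3145728 & 27 & 1048576\\
9 & 426464 & 2097152 & 9 & 2097152\\
10 & 1756384 & 2097152 & 1 & 2097152\\
\hline
\end{tabular}
\end{center}

\noindent The last column adds up to $20971520=5\cdot2^{22}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $n>2$ and $f(n)=0$. By Proposition \ref{cong} (i), $f$ has period $12$ modulo $4$, so (\ref{first}) forces $n\equiv2$ or $11\bmod12$. The second case is impossible, because $f$ has period $24$ modulo $8$ and $f(11)\equiv f(23)\equiv4\bmod8$. Thus $n=12m+2$ with $m\geq1$ and $g(m)=0$.

By Proposition \ref{iso}, $g$ is injective, so there is at most one such $m$. The same proposition and Lemma \ref{ten} give
\[
v(m-M)=v(g(M))\geq18.
\]
Hence $n\equiv12M+2=2944838$ modulo $12\cdot2^{18}=3145728$.
\end{proof}

\section{Other congruences}

The classes on which $f$ vanishes modulo $2^h$ were tabulated by computer in \cite{dlo} for $h\leq22$. For $h\geq6$ they all follow from Section 2, with no further calculation.

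\begin{pro}
Let $6\leq h\leq22$. Then $2^h$ divides $f(n)$ if and only if $n\equiv2$ or $2944838\bmod3\cdot2^{h-2}$.
\end{pro}

\begin{proof}
The proof of Theorem \ref{main} shows that $8\mid f(n)$ forces $n\equiv2\bmod12$. So either condition implies that $n=12m+2$, and both hold when $m=0$. For $m\geq1$ we have $v(f(n))=4+v(m)+v(g(m))$. By Proposition \ref{iso} and Lemma \ref{ten},
\[
\min\{v(g(m)),18\}=\min\{v(m-M),18\}.
\]
Since one of $m$ and $m-M$ is odd, it follows that $2^h$ divides $f(n)$ exactly when $2^{h-4}$ divides $m$ or $m-M$.
\end{proof}

\begin{rem}
By Section 2, Wilf's conjecture is equivalent to the statement that $g$ has no zero among the positive integers. We do not decide this.
\end{rem}

\section*{Appendix}

The reader can regenerate the table in Lemma \ref{ten} with the following Python transcription of (\ref{rec}) and (\ref{ak}).

\begin{verbatim}
from math import comb
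f = [1]
for n in range(122):
    f.append(-sum(comb(n,j)*f[j] for j in range(n+1)))
for k in range(1, 11):
    a = sum((-1)**(k-j)*comb(k,j)*f[12*j+2] for j in range(k+1))
    b = comb(245403, k)
    print(k, f[12*k+2] % 2**22, a % 2**22,
          b % 4**(11-k), a*b % 2**22)
\end{verbatim}

A machine is not essential. The printed entries were worked out without one, by the following shortcut, on which the proof does not depend. Define $t_{n,r}$ by $t_{0,0}=1$, $t_{0,r}=0$ for $r>0$, $t_{n,-1}=0$, and
\[
t_{n+1,r}=t_{n,r-1}+(r-1)t_{n,r}-(r+1)t_{n,r+1}\qquad(r\geq0).
\]
The matrix representation of $f$ and its symmetry (Sections 2 and 3 of \cite{dm}) give
\[
f(n+n')=\sum_{r\geq0}(-1)^r\,r!\;t_{n,r}\,t_{n',r}.
\]
To find $f(14),f(26),\dotsc,f(122)$ modulo $2^{22}$, it therefore suffices to know $r!\,t_{n,r}$ modulo $2^{22}$ for $n\leq61$. Only $r\leq23$ contributes, since $2^{22}$ divides $24!$.

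\end{document}
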